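\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,parskip}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Chi}{\mathcal X}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
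\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title{On induction from spherical subgroups and the freeness of modules of spherical functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simply connected semisimple complex group. For any spherical subgroup $K$ and any finite-dimensional $K$-module $V$ we describe the multiplicity spaces of $\Ind_K^GV$. For $\dim V=1$ this gives a formula for the generators of the extended weight monoid, also when $K$ is disconnected.

Let $H\subseteq G$ be connected, reductive and spherical, and let $E^V$ be the module spanned by the spherical functions of type $V$, over the algebra $E^0$ of $H$-biinvariant functions. Pezzini and van Pruijssen proved that $E^V$ is free if $E^0$ is a polynomial algebra and $V$ comes from a strictly indecomposable multiplicity free system. We prove that $E^V$ is free for \emph{every} irreducible $V$ if and only if $E^0$ is a polynomial algebra and $(G,H)$ has no direct factor in three explicit families. We also determine the pairs for which the highest weight vectors of every induced representation form a free module. For these pairs we obtain bases of $E^V$ consisting of spherical functions, and matrix-valued orthogonal polynomials, with no restriction on the multiplicities.
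\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
Throughout, $G$ is a simply connected semisimple complex group. Given a connected reductive spherical subgroup $H$ and a finite-dimensional $H$-module $V$, put
\[
E^V=(\CC[G]\otimes\End(V))^{H\times H},\qquad E^0=\CC[G]^{H\times H}.
\]
When $E^0$ is a polynomial algebra and $E^V$ is free over it, the spherical functions of type $V$ become vector-valued orthogonal polynomials. Which polynomials occur is governed by the multiplicities $m(\lambda,V)$ of the irreducible $G$-modules $V_\lambda$ in $\Ind_H^GV$.

Pezzini and van Pruijssen \cite{PvP} study both questions through the extended weight monoid of a spherical subgroup $K$, which records the induction of the \emph{characters} of $K$. They determine its generators, with the characters restricted to $K^\circ$, from the homogeneous spherical datum \cite[Theorem 6.4]{PvP}. Another method is due to Avdeev \cite{Av3}. They then take $V=\Ind_P^H\chi$, where $P$ is a parabolic subgroup of $H$ that is spherical in $G$, so that $m(\lambda,V)\le1$. For $(G,H)$ strictly indecomposable and $E^0$ polynomial, they show that the \emph{well} $\{\lambda:m(\lambda,V)=1\}$ is a finite disjoint union of translates of the weight monoid $\Gamma$ of $G/H$, and that $E^V$ is free \cite[Proposition 9.7, Theorem 9.12]{PvP}. The hypothesis on $V$ is strong: for many pairs it allows only the characters of $H$.

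Results for arbitrary $V$ are known for special classes of subgroups. The multiplicity spaces were described inside $V$ by Parthasarathy, Ranga Rao and Varadarajan \cite{PRV} for tensor products, by Kostant \cite{Ko} for symmetric subgroups, and by Francone and Ressayre \cite{FR} for reductive spherical subgroups of minimal rank. Fei \cite{Fe} has recently given polyhedral formulas for several particular pairs. The shape of the wells was studied in rank one by Camporesi \cite{Ca} and by Heckman and van Pruijssen \cite{HvP}. For tensor products it follows from the existence of good bases \cite{Ma}. For the stable values of $m(\lambda,V)$ see Kitagawa \cite{Ki}. Finally, Richardson \cite{Ri1,Ri2} proved that $\CC[G/H]$ is free over $E^0$ for symmetric $H$. His method uses the Quillen--Suslin theorem and produces no basis, see the discussion in \cite{AG}.

\subsection{Results}
The \textbf{first main result} concerns an arbitrary spherical subgroup $K$, which need not be connected or reductive. Theorem~\ref{thm:branching} realizes each multiplicity space of $\Ind_K^GV$ as a subspace of $V$, cut out of an eigenspace by one explicit equation per simple root. Theorem~\ref{thm:generators} deduces a formula for the generators of the extended weight monoid, with their characters on all of $K$. The input here is the subgroup $K$ in general position, and not its homogeneous spherical datum.

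Now let $H$ be connected, reductive and spherical. The pair $(G,H)$ is called \emph{excellent} if $\Gamma$ is generated by weights with pairwise disjoint supports, see \cite{Av2}. All symmetric pairs are excellent, and so are all pairs in the tables of \cite[Section 10]{PvP}. The \textbf{second main result}, Theorem~\ref{thm:wells}, says that the highest weight vectors of $\Ind_H^GV$ form a free $\CC[\Gamma]$-module for every $V$ exactly when $(G,H)$ is excellent. In that case every well, counted with multiplicities, is a finite sum of translates of $\Gamma$. The closest earlier statement is the theorem of Panyushev \cite[Theorem 5.5]{Pa} and Avdeev \cite{Av2} that characterizes excellence by the equidimensionality of $G/H\to\Spec\CC[\Gamma]$.

We call the following pairs \emph{exceptional}. The embeddings are given in Appendix~\ref{s:prelim}.
{\small\[
\begin{array}{l|l|l}
G&H&\\ \hline
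\SL(n)\times\Sp(2m)&\SL(n-2)\times\SL(2)\times\Sp(2m-2)&n\ge5,\ m\ge2\\
\Sp(2l)\times\Sp(2m)\times\Sp(2n)&\SL(2)\times\Sp(2l-2)\times\Sp(2m-2)\times\Sp(2n-2)&l,m,n\ge2\\
\Sp(2m)\times\Sp(4)\times\Sp(2n)&\Sp(2m-2)\times\SL(2)\times\SL(2)\times\Sp(2n-2)&m,n\ge2
\end{array}
\]}
The \textbf{third main result}, Theorem~\ref{thm:main}, is the principal one. It states that \emph{$E^V$ is free over $E^0$ for every irreducible $V$ if and only if $E^0$ is a polynomial algebra and $(G,H)$ has no exceptional direct factor.} If $E^0$ is a polynomial algebra and $V$ induces multiplicity free, then $E^V$ is free without exception. Thus the hypothesis of indecomposability can be dropped from \cite[Theorem 9.12]{PvP}, and the hypothesis on $V$ can be dropped precisely in the absence of exceptional factors. For each exceptional pair we exhibit an irreducible $V$ for which freeness fails.

For excellent pairs, and for multiplicity free induction, the proof gives a basis of spherical functions and uses no classification. For the other pairs it rests on the classification of reductive spherical subgroups and on Richardson's method, and it gives no basis. The case computations are in the appendices. Orthogonal polynomials are discussed in Section~\ref{s:ops}.

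\section{Notations}

We fix a Borel subgroup $B=TU$ of $G$ with simple roots $S$ and fundamental weights $\omega_\alpha$. For $\alpha\in S$ we have the minimal parabolic subgroup $P_\alpha\supset B$ and an $\mathfrak{sl}_2$-triple $(X_\alpha,\alpha^\vee,Y_\alpha)$. The \emph{support} of a dominant weight $\lambda$ is $\{\alpha\in S:\pair\lambda\alpha>0\}$. We fix highest weight vectors $v_\lambda\in V_\lambda$. Character groups $\Chi(-)$ are written additively, and representations $V$ are rational and finite-dimensional.

Let $R=\CC[G/U]=\bigoplus_\lambda R_\lambda$, where $R_\lambda$ consists of the functions with $F(gb)=\lambda(b)F(g)$. Let $K$ be a spherical subgroup. After conjugating it we always assume that $KB$ is open in $G$, so that $\mathfrak g=\mathfrak k+\mathfrak b$. For a $K$-module $V$ put
\[
M(V)=(R\otimes V)^K=\bigoplus_\lambda M(V)_\lambda .
\]
Thus $M(V)_\lambda$ consists of the regular maps $F:G\to V$ with $F(kgb)=\lambda(b)\,kF(g)$. We identify it with $\Hom_K(V_\lambda,V)$ by $F(g)=p(gv_\lambda)$. Its dimension is $m(\lambda,V)$. The space $M(V)$ is a graded module over $A=R^K\cong\CC[\Gamma]$, and it is finitely generated if $K$ is reductive.

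The extended weight monoid is
\[
\widetilde\Gamma=\{(\lambda,\chi)\in\Chi(B)\times\Chi(K):M(\CC_{-\chi})_\lambda\ne0\},
\]
and $\Gamma=\{\lambda:(\lambda,0)\in\widetilde\Gamma\}$. A \emph{color} is a $B$-stable prime divisor $D$ of $G/K$. Let $f_D\in\CC[G]$ be a reduced equation of $\{g:g^{-1}K\in D\}$, and let $(\omega_D,\chi_D)\in\widetilde\Gamma$ be its weight. These weights generate $\widetilde\Gamma$ freely, and every non-zero element of a space $M(\CC_\chi)_\lambda$ is a scalar multiple of a monomial in the $f_D$, see \cite[Proposition 5.2]{PvP}. So $\bigoplus_\chi M(\CC_\chi)$ is the polynomial algebra on the $f_D$.

The weights $(\omega_D,\chi_D)$ also form a basis of the group
\[
\widetilde\Xi=\{(\lambda,\chi)\in\Chi(B)\times\Chi(K):\lambda|_{B\cap K}+\chi|_{B\cap K}=0\}.
\]
Indeed, an element of $\widetilde\Xi$ defines the invertible function $kb\mapsto\chi(k)^{-1}\lambda(b)$ on $KB$. Its divisor on $G$ is $K\times B$-stable, so up to a scalar it is a Laurent monomial in the $f_D$.

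\section{Induction and the extended weight monoid}

For each $\alpha\in S$ choose $Z_\alpha\in\mathfrak k\cap(Y_\alpha+\mathfrak b)$. Modulo the nilradical $\mathfrak n_\alpha$ of $\mathfrak p_\alpha$ write
\[
Z_\alpha\equiv Y_\alpha+t_\alpha+c_\alpha X_\alpha,\qquad t_\alpha\in\mathfrak t,\ c_\alpha\in\CC .
\]
Choose a square root $\delta_\alpha$ of $\alpha(t_\alpha)^2+4c_\alpha$, and put
\[
\tau_\alpha=t_\alpha+\tfrac12(\delta_\alpha-\alpha(t_\alpha))\alpha^\vee,\qquad
q_{\alpha,\lambda}(x)=\prod_{j=0}^{\pair\lambda\alpha}\bigl(x-\lambda(\tau_\alpha)+j\delta_\alpha\bigr).
\]
Then $\alpha(\tau_\alpha)=\delta_\alpha$. The $\mathfrak{sl}_2$-component of $Z_\alpha$ is a non-zero matrix with eigenvalues $\pm\delta_\alpha/2$. Hence there is $u_\alpha\in P_\alpha$ such that, modulo $\mathfrak n_\alpha$,
\begin{equation}\label{eq:conj}
Z_\alpha\equiv\Ad(u_\alpha)\tau_\alpha\ \text{ if }\delta_\alpha\neq0,\qquad
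Z_\alpha\equiv\Ad(u_\alpha)(\tau_\alpha+Y_\alpha)\ \text{ if }\delta_\alpha=0.
\end{equation}
Let $V_\lambda^\alpha$ be the $P_\alpha$-submodule of $V_\lambda$ spanned by the vectors $Y_\alpha^jv_\lambda$. It is killed by $\mathfrak n_\alpha$, so $q_{\alpha,\lambda}$ is the characteristic polynomial of $Z_\alpha$ on $V_\lambda^\alpha$.

The idea of presenting $V_\lambda$ as a cyclic $\mathfrak k$-module is taken from Kostant's treatment of the symmetric case \cite{Ko}.

\begin{theorem}\label{thm:branching}
Let $K$ be any spherical subgroup, $V$ any $K$-module and $\lambda$ a dominant weight. Then $p\mapsto p(v_\lambda)$ is an isomorphism from $\Hom_K(V_\lambda,V)$ onto
\[
\{v\in V:\ bv=\lambda(b)v\ \text{ for all }b\in B\cap K,\quad q_{\alpha,\lambda}(Z_\alpha)v=0\ \text{ for all }\alpha\in S\}.
\]
\end{theorem}

\begin{proof}
Let $\mathcal M$ be the Verma module with highest weight vector $\tilde v$ of weight $\lambda$. Since $\mathfrak g=\mathfrak k+\mathfrak b$, the Poincar\'e--Birkhoff--Witt theorem gives $\mathcal M=U(\mathfrak k)\otimes_{U(\mathfrak k\cap\mathfrak b)}\CC_\lambda$. The kernel of $\mathcal M\to V_\lambda$ is generated over $\mathfrak g$ by the vectors $Y_\alpha^{m+1}\tilde v$, where $m=\pair\lambda\alpha$. They are $\mathfrak b$-eigenvectors, so they also generate it over $\mathfrak k$.

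The span of the $Y_\alpha^j\tilde v$ is $\mathfrak p_\alpha$-stable and killed by $\mathfrak n_\alpha$. Therefore
\[
q_{\alpha,\lambda}(Z_\alpha)\tilde v=Y_\alpha^{m+1}\tilde v+\sum_{j\le m}a_jY_\alpha^j\tilde v
\]
for some scalars $a_j$. By the Cayley--Hamilton theorem this vector maps to zero in $V_\lambda$, so all $a_j$ vanish. Hence evaluation at $v_\lambda$ identifies $\Hom_{\mathfrak k}(V_\lambda,V)$ with the space of $\mathfrak k\cap\mathfrak b$-eigenvectors of weight $\lambda$ that are killed by all $q_{\alpha,\lambda}(Z_\alpha)$.

The variety $K/(B\cap K)$ is open in $G/B$, hence connected. So $K=K^\circ(B\cap K)$. For $b\in B\cap K$ and $p\in\Hom_{\mathfrak k}(V_\lambda,V)$, the map $b^{-1}pb$ is again $\mathfrak k$-equivariant. It equals $p$ if and only if it agrees with $p$ on $v_\lambda$, that is, if and only if $b\,p(v_\lambda)=\lambda(b)p(v_\lambda)$.
\end{proof}

For characters the answer can be made more precise. Define linear forms on $\widetilde\Xi$ by
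\[
\ell_\alpha^+(\lambda,\chi)=\begin{cases}\bigl(\lambda(\tau_\alpha)+d\chi(Z_\alpha)\bigr)/\delta_\alpha&\text{if }\delta_\alpha\ne0,\\0&\text{if }\delta_\alpha=0,\end{cases}
\qquad \ell_\alpha^-(\lambda,\chi)=\pair\lambda\alpha-\ell_\alpha^+(\lambda,\chi).
\]

\begin{theorem}\label{thm:generators}
The distinct non-zero forms among the $\ell^\pm_\alpha$, $\alpha\in S$, are a basis of $\Hom(\widetilde\Xi,\ZZ)$. The dual basis consists of the generators $(\omega_D,\chi_D)$ of $\widetilde\Gamma$.
\end{theorem}

\begin{proof}
We restrict to the line $P_\alpha/B$, as in Luna's analysis of colors \cite{Lu2}. Let $(\nu_D)$ be the basis dual to the generators. The multiplication map $K\times P_\alpha\to G$ is smooth, so $\prod_Df_D$ has only simple zeros on $P_\alpha/B$. Fix a point of this line. For a monomial $f$ in the $f_D$ of weight $\xi$, consider the order of $f|_{P_\alpha/B}$ at that point. As a function of $\xi\in\widetilde\Gamma$, this order is either zero or one of the $\nu_D$.

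Write $\xi=(\lambda,\chi)$ and $f(g)=p(gv_\lambda)$. The form $p$ is non-zero on $V^\alpha_\lambda$ by Theorem~\ref{thm:branching}, and $pZ_\alpha=-d\chi(Z_\alpha)p$. If $\delta_\alpha\ne0$, then \eqref{eq:conj} shows that $p(u_\alpha Y_\alpha^jv_\lambda)\ne0$ for exactly one $j$. This $j$ satisfies $\lambda(\tau_\alpha)-j\delta_\alpha=-d\chi(Z_\alpha)$, so $j=\ell_\alpha^+(\xi)$. If $\delta_\alpha=0$, then $pu_\alpha$ is an eigenvector of the nilpotent operator $Y_\alpha$ on $(V^\alpha_\lambda)^*$, and the same holds with $j=0$.

In both cases $f(u_\alpha\exp(tY_\alpha))$ is a non-zero multiple of $t^{\ell^+_\alpha(\xi)}$. Since $f|_{P_\alpha/B}$ is a section of a line bundle of degree $\pair\lambda\alpha$, its orders at $t=0$ and $t=\infty$ are $\ell_\alpha^+(\xi)$ and $\ell^-_\alpha(\xi)$. So every $\ell^\pm_\alpha$ is zero or one of the $\nu_D$. Every $\nu_D$ occurs, because $\pair{\omega_D}\alpha\ne0$ for some $\alpha$.
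\end{proof}

Evaluating $\ell_\alpha^++\ell_\alpha^-$ on the sum of the generators recovers the familiar inequality
\begin{equation}\label{eq:two}
\sum_D\pair{\omega_D}\alpha\le2.
\end{equation}

\begin{remark}
Restriction to $K^\circ$ does lose information. Let $G=\SL(2)$ and let $K$ be the normalizer of $\CC(X_\alpha+Y_\alpha)$, with non-trivial character $\varepsilon$. Then $\widetilde\Xi=\ZZ(2\omega_\alpha,\varepsilon)$ and $\ell_\alpha^\pm=\frac12\alpha^\vee$. The generator is $(2\omega_\alpha,\varepsilon)$, whereas $\varepsilon|_{K^\circ}=0$.
\end{remark}

\section{The wells of a reductive spherical subgroup}

From now on $K=H$ is connected, reductive and spherical.

\subsection{Free weight monoids}
As in \cite{Av2}, we use that duality of $H$-modules gives an involution $(\lambda,\chi)\mapsto(\lambda^*,-\chi)$ of $\widetilde\Gamma$. It permutes the generators. So the $f_D$ with $\chi_D\ne0$ come in pairs $x_j,y_j$, $1\le j\le k$, with characters $\chi_j,-\chi_j$. Every character of $H$ occurs in some $V_\lambda$, so the $\chi_j$ generate $\Chi(H)$ and $k\ge\rk\Chi(H)$.

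\begin{lemma}\label{lem:free}
The following are equivalent:
\begin{enumerate}
\item $k=\rk\Chi(H)$;
\item the monoid $\Gamma$ is free;
\item the ring $A$ is regular;
\item $M(\CC_\chi)$ is a free $A$-module for all $\chi\in\Chi(H)$.
\end{enumerate}
In this case $A$ is the polynomial algebra on the $f_D$ with $\chi_D=0$ and the products $x_jy_j$.
\end{lemma}

\begin{proof}
The embedding dimension of $A$ at its graded maximal ideal is the number of indecomposable elements of $\Gamma$. So (2) and (3) are equivalent. Under (1) the $\chi_j$ are a basis of $\Chi(H)$, and (2), (4) and the last assertion follow at once.

Suppose there is a non-trivial relation $\sum a_j\chi_j=0$, say with $a_1>0$. Put $u=\prod_{a_j>0}x_j^{a_j}\prod_{a_j<0}y_j^{-a_j}$, and obtain $u'$ from $u$ by exchanging $x_j$ and $y_j$ for all $j$. Then $u,u'\in A$ and $uu'=\prod(x_jy_j)^{|a_j|}$. The $x_jy_j$ are indecomposable among the invariant monomials, and $u$ is not a product of them. So (2) fails. Moreover $x_1$ and $u'/y_1$ are coprime monomials in $M(\CC_{-\chi_1})$. This module has rank one, as multiplication by $y_1$ embeds it in $A$. If it were free, its generator would be a constant, contrary to $\chi_1\ne0$. So (4) fails.
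\end{proof}

When $\Gamma$ is free, we denote the generators of $A$ in Lemma~\ref{lem:free} by $f_1,\dots,f_r$ and their weights by $\lambda_1,\dots,\lambda_r$. The $f_i$ are pairwise coprime in $\CC[G]$. For $\sigma=\sum a_i\lambda_i\in\ZZ\Gamma$ we write $f^\sigma=\prod f_i^{a_i}$.

A pair $(G,H)$ is \emph{strictly indecomposable} if $(G,[H,H])$ is not a direct product of two smaller pairs. For the next lemma compare \cite[Proposition 4]{Av2}.

\begin{lemma}\label{lem:product}
If $\Gamma$ is free, then $(G,H)$ is a direct product of strictly indecomposable spherical pairs with free weight monoids.
\end{lemma}

\begin{proof}
Decompose $(G,[H,H])$ into indecomposable pairs $(G_i,H_i')$, and let $H_i$ be the projection of $H$ to $G_i$. The pairs $(G_i,H_i)$ are spherical and strictly indecomposable. The group $\widehat H=\prod H_i$ contains $H$ and has the same derived group, so it is generated by $H$ and a central torus. This torus preserves the spaces $M(\CC_\chi)_\lambda$, which have dimension at most one. Hence $H$ and $\widehat H$ have the same functions $f_D$.

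Each $f_D$ therefore comes from one factor $G_i$. As $H\to H_i$ is surjective, $f_D$ is $H$-invariant if and only if it is $\widehat H$-invariant. So $k$ is the same for both groups, and $\rk\Chi(\widehat H)\le k=\rk\Chi(H)$. Thus $H=\widehat H$. A direct factor of a free monoid is free.
\end{proof}

\subsection{Multiplicity free induction}

\begin{proposition}\label{prop:mf}
If $\Gamma$ is free and $m(\lambda,V)\le1$ for all $\lambda$, then $M(V)$ has a finite homogeneous basis over $A$.
\end{proposition}

\begin{proof}
Split $M(V)$ into a finite direct sum according to the class of the degree modulo $\ZZ\Gamma$. Let $p\neq0$ be a homogeneous element of one summand. By the multiplicity assumption, this summand is spanned by those maps $f^\sigma p$, $\sigma=\sum a_i\lambda_i\in\ZZ\Gamma$, that are regular on $G$. As the $f_i$ are pairwise coprime, regularity means $a_i\ge-n_i$ for all $i$, where $f_i^{n_i}$ is the highest power of $f_i$ dividing $p$. So the summand is free on $p/\prod f_i^{n_i}$.
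\end{proof}

\subsection{Arbitrary multiplicities}
The next lemma is an analogue, for the affine closure of $G/U$, of Panyushev's equidimensionality theorems \cite[Section 5]{Pa}.

\begin{lemma}\label{lem:regular}
Let $\mu_1,\dots,\mu_r$ be non-zero dominant weights with pairwise disjoint supports, and let $0\ne F_i\in R_{\mu_i}$. Then $F_1,\dots,F_r$ is a regular sequence in $R$, and $R$ is free over $\CC[F_1,\dots,F_r]$.
\end{lemma}

\begin{proof}
We use two standard facts on $Z=\Spec R$. It has rational singularities, so it is Cohen--Macaulay \cite{Po}. It is the union of the orbits $Z_I=G\cdot\sum_{\alpha\in I}v_{\omega_\alpha}$ in $\bigoplus_\alpha V_{\omega_\alpha}$, for $I\subseteq S$ \cite{VP}. Since $R$ is positively graded, it suffices to show that the zero set of the $F_i$ has codimension at least $r$ in $Z$.

Let $\Delta_\alpha\in R_{\omega_\alpha}$ be the coefficient of $v_{\omega_\alpha}$ in $gv_{\omega_\alpha}$. We first treat the sequence $(\Delta_\alpha)_{\alpha\in S}$. The orbit $Z_I$ is a $(\CC^\times)^I$-bundle over a flag variety $G/P$, so it has codimension at least $|S|-|I|$ in $Z$. If $w$ is a minimal coset representative, the cell $B^-wP/P$ of the opposite Borel subgroup has codimension $\ell(w)$. For $\alpha\in I$, the function $\Delta_\alpha$ has a zero over this cell only if $w\omega_\alpha\ne\omega_\alpha$, and then $s_\alpha$ occurs in $w$. So the common zeros lie over cells with $\ell(w)\ge|I|$. They have codimension at least $|S|$ in $Z$. Hence the $\Delta_\alpha$ form a regular sequence, and so does any subset of them.

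The zero set of the $F_i$ is a cone, so its dimension is its local dimension at the vertex. This is an upper semicontinuous and $G$-invariant function of $([F_i])\in\prod\mathbb P(R_{\mu_i})$. By Borel's fixed point theorem it attains its maximum at the unique $B^-$-fixed point, where $F_i=\prod_\alpha\Delta_\alpha^{\pair{\mu_i}\alpha}$. There the zero set is a union of sets $\{\Delta_{\alpha_1}=\dots=\Delta_{\alpha_r}=0\}$ with $\alpha_i$ in the support of $\mu_i$. The $\alpha_i$ are distinct, so these sets have codimension $r$.
\end{proof}

\begin{theorem}\label{thm:wells}
The $A$-module $M(V)$ is free for every $H$-module $V$ if and only if $(G,H)$ is excellent. In that case, for every $V$ there are dominant weights $b_1,\dots,b_n$, with $n=\dim V^{U\cap H}$, such that for all $\lambda$
\begin{equation}\label{eq:well}
m(\lambda,V)=\#\{i:\lambda\in b_i+\Gamma\}.
\end{equation}
\end{theorem}

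\begin{proof}
Let $(G,H)$ be excellent. Then $\Gamma$ is free, and $R$ is free over $A$ by Lemma~\ref{lem:regular}. As $H$ is reductive, $M(V)$ is a graded direct summand of $R\otimes V$. So it has a finite homogeneous basis, and the degrees $b_i$ of this basis satisfy \eqref{eq:well}.

To count the $b_i$, let $V(\lambda)$ be the eigenspace of $B\cap H$ in $V$ for the restriction of $\lambda\in\Chi(B)$. The characters of $B$ trivial on $B\cap H$ are the weights of the invariant Laurent monomials in the $f_D$, so they form $\ZZ\Gamma$. Since $(B\cap H)/(U\cap H)$ embeds in $T$, we get $V^{U\cap H}=\bigoplus V(\lambda)$, with $\lambda$ running over $\Chi(B)/\ZZ\Gamma$. Put $\gamma=\sum\lambda_i$. Evaluation at $e$ embeds $M(V)_{\lambda+N\gamma}$ in $V(\lambda)$. It is onto for large $N$, because for $v\in V(\lambda)$ the rational map $hb\mapsto\lambda(b)hv$ has poles only along the zeros of $f^\gamma=\prod f_D$. Comparing with \eqref{eq:well} gives
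\begin{equation}\label{eq:count}
\#\{i:b_i\in\lambda+\ZZ\Gamma\}=\dim V(\lambda),
\end{equation}
and so $n=\dim V^{U\cap H}$.

Conversely, suppose that every $M(V)$ is free. Then $\Gamma$ is free by Lemma~\ref{lem:free}, and $R$ is free over $A$ because its $H$-isotypic components are. The map $G\to\Spec R$ is flat, so $\CC[G]$ is flat over $A$. Assume that a root $\alpha$ lies in the supports of both $\lambda_1$ and $\lambda_2$. By \eqref{eq:two} there are colors $D\ne D'$ with $f_D\mid f_1$, $f_{D'}\mid f_2$ and $\pair{\omega_D}\alpha=\pair{\omega_{D'}}\alpha=1$. Let $\mathfrak g$ act on $\CC[G]$ by right translation, and put
\[
w=f_D\,(Y_\alpha f_{D'})-f_{D'}\,(Y_\alpha f_D).
\]
This function is non-zero, because $f_D$ and $f_{D'}$ have different zeros on $P_\alpha/B$. It is killed by all $X_\beta$, $\beta\in S$, and it is an $H$-eigenvector with the same character as $f_Df_{D'}$. Its weight $\omega_D+\omega_{D'}-\alpha$ is orthogonal to $\alpha^\vee$. Thus, up to a scalar, $w$ is a monomial in the equations of the colors other than $D,D'$.

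The quotient $w/(f_Df_{D'})$ is invariant, so it is a Laurent monomial in the pairwise coprime functions $f_i$. Comparing denominators, we get $f_1=f_D$ and $f_2=f_{D'}$, and $w$ is a monomial in $f_3,\dots,f_r$. So $w$ is a non-zero-divisor on $A/(f_1,f_2)$, and by flatness on $\CC[G]/(f_1,f_2)$. But $w$ is zero in the latter ring. Hence $f_1$ and $f_2$ have no common zero on $G$.

By \eqref{eq:two}, $\lambda_1$ and $\lambda_2$ both have coefficient $1$ at every root common to their supports. As $\lambda_1\ne\lambda_2$, some root $\beta$ lies in only one support, say that of $\lambda_1$. The zero set of $f_2$ is then a non-empty union of cosets $gP_\beta$, and $f_1$ has a zero on each such coset. This contradiction shows that the supports are disjoint.
\end{proof}

Extending the terminology of \cite{PvP}, we call the multiset $\{b_1,\dots,b_n\}$ the \emph{bottom} of $V$. It is determined by $\sum_ie^{b_i}=\prod_j(1-e^{\lambda_j})\sum_\lambda m(\lambda,V)e^\lambda$, and hence by Theorem~\ref{thm:branching}.

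\section{Spherical functions}

\subsection{Bases}
Choose a maximal compact subgroup $G_c\subset G$ such that $H_c=H\cap G_c$ is maximal compact in $H$. Give each $V_\lambda$ the $G_c$-invariant inner product with $\|v_\lambda\|=1$, and give $V$ an $H_c$-invariant one. The adjoint $q^\dagger$ of an $H$-equivariant map $q$ is again $H$-equivariant.

\begin{definition}
For $p,q\in M(V)_\lambda=\Hom_H(V_\lambda,V)$, the function $\Phi_{p,q}(g)=p\circ g\circ q^\dagger$ is a \emph{spherical function} of type $V$ and weight $\lambda$. We write $E^V_\lambda$ for the span of these functions.
\end{definition}

By the Peter--Weyl theorem $E^V=\bigoplus_\lambda E^V_\lambda$, and the $\Phi_{p,q}$ form a basis of $E^V_\lambda$ when $p,q$ run through a basis of $M(V)_\lambda$. For $f\in M(\CC_\chi)_\sigma$ and $p,q\in M(V)_\lambda$ we have
\begin{equation}\label{eq:leading}
\Phi_{f,f}\,\Phi_{p,q}\in\Phi_{fp,fq}+\sum_{\nu<\sigma+\lambda}E_\nu^{\CC_\chi\otimes V}.
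\end{equation}
Indeed, the left side is $g\mapsto(f\otimes p)\circ g\circ(f\otimes q)^\dagger$, computed in $V_\sigma\otimes V_\lambda$. The Cartan component $V_{\sigma+\lambda}$ embeds isometrically by $v_{\sigma+\lambda}\mapsto v_\sigma\otimes v_\lambda$, and $f\otimes p$ restricts on it to $fp$. All other components have smaller highest weight.

Only finitely many dominant weights lie below a given one. So a family whose leading terms, in the sense of \eqref{eq:leading}, form a vector space basis is itself a basis. This triangularity argument is the one of \cite[Section 9]{PvP}. For its use with good bases in the group case see \cite{Ba}.

\begin{proposition}\label{prop:E0}
The assignment $f_D\mapsto\Phi_{f_D,f_D}$ defines an isomorphism of $\Chi(H)$-graded algebras $\bigoplus_\chi M(\CC_\chi)\to\bigoplus_\chi E^{\CC_\chi}$. In particular $E^0\cong\CC[\Gamma]$, and the following are equivalent: $\Gamma$ is free; $E^0$ is a polynomial algebra; $E^0$ is regular; all $E^{\CC_\chi}$ are free over $E^0$.
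\end{proposition}

\begin{proof}
By \eqref{eq:leading}, a monomial $f$ in the $f_D$ is sent to a function with leading term $\Phi_{f,f}$. For $f$ running through the monomials in $M(\CC_\chi)$, these leading terms form a basis of $E^{\CC_\chi}$. The equivalences follow from Lemma~\ref{lem:free}.
\end{proof}

Suppose that $\Gamma$ is free and that $M(V)$ has a homogeneous basis $p_1,\dots,p_n$ of degrees $b_1,\dots,b_n$. The set $(b_i+\Gamma)\cap(b_j+\Gamma)$ is empty unless $b_i-b_j\in\ZZ\Gamma$. In that case it equals $b_{ij}+\Gamma$ for a unique weight $b_{ij}$. Put
\[
\phi_k=\Phi_{f_k,f_k},\qquad \Psi_{ij}=\Phi_{f^{b_{ij}-b_i}p_i,\ f^{b_{ij}-b_j}p_j}.
\]

\begin{proposition}\label{prop:basis}
In this situation $E^0$ is the polynomial algebra on $\phi_1,\dots,\phi_r$, and the $\Psi_{ij}$ with $b_i-b_j\in\ZZ\Gamma$ are a basis of $E^V$ over $E^0$.
\end{proposition}

\begin{proof}
The leading term of $\phi_1^{a_1}\cdots\phi_r^{a_r}\Psi_{ij}$ is $\Phi_{f^{\lambda-b_i}p_i,\,f^{\lambda-b_j}p_j}$, where $\lambda=b_{ij}+\sum a_k\lambda_k$. For fixed $\lambda$ we obtain in this way each pair $(i,j)$ with $\lambda\in b_i+\Gamma$ and $\lambda\in b_j+\Gamma$ exactly once. The elements $f^{\lambda-b_i}p_i$ with $\lambda\in b_i+\Gamma$ are a basis of $M(V)_\lambda$, so these leading terms are a basis of $E^V_\lambda$. Hence the products $\phi_1^{a_1}\cdots\phi_r^{a_r}\Psi_{ij}$ are a vector space basis of $E^V$. The case $V=\CC$ gives the assertion on $E^0$.
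\end{proof}

\subsection{Freeness}
We use the following consequence of the classification of reductive spherical subgroups \cite{Kr,Mi,Br}. It is read off from the weight monoids listed in \cite[Tabelle 1]{Kr} and \cite[Table 1]{Av1}.

\begin{proposition}\label{prop:list}
A strictly indecomposable spherical pair with free weight monoid is excellent, or belongs to one of the five families of Table~\ref{tab}.
\end{proposition}

In detail, for simple $G$ the only non-excellent pairs are $(\SL(2n+1),\Sp(2n)\cdot\CC^\times)$, $n\ge2$, and $(\Spin(10),\Spin(7)\cdot\CC^\times)$. These two, and nos.~1 and~3 of \cite[Table 1]{Av1}, have $k\ge2$ and $\rk\Chi(H)=1$, so their weight monoids are not free. The pairs $(H\times H,\diag H)$ and no.~5 are excellent. The remaining nos.~2, 4, 6, 7, 8 make up Table~\ref{tab}. The exceptional pairs are the members of families III--V with $r=6$.

\begin{table}[ht]
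{\footnotesize\[
\begin{array}{c|l|l|l}
&G&H&r=\rk\Gamma\\ \hline
\mathrm{I}&\Spin(n+1)\times\Spin(n),\ n\ge3&\Spin(n)&n\\
\mathrm{II}&\Sp(2n)\times\Sp(4),\ n\ge3&\Sp(2n-4)\times\Sp(4)&5+\epsilon_{n-2}\\
\mathrm{III}&\SL(n)\times\Sp(2m),\ n\ge5&\SL(n-2)\times\SL(2)\times\Sp(2m-2)&5+\epsilon_m\\
\mathrm{IV}&\Sp(2l)\times\Sp(2m)\times\Sp(2n)&\SL(2)\times\Sp(2l-2)\times\Sp(2m-2)\times\Sp(2n-2)&3+\epsilon_l+\epsilon_m+\epsilon_n\\
\mathrm{V}&\Sp(2m)\times\Sp(4)\times\Sp(2n)&\Sp(2m-2)\times\SL(2)\times\SL(2)\times\Sp(2n-2)&4+\epsilon_m+\epsilon_n
\end{array}
\]}
\caption{The non-excellent strictly indecomposable pairs with free weight monoid. Here $\epsilon_1=0$, and $\epsilon_j=1$ for $j\ge2$.}\label{tab}
\end{table}

\begin{theorem}\label{thm:main}
Let $H$ be any connected reductive spherical subgroup of $G$.
\begin{enumerate}
\item The following are equivalent:
\begin{enumerate}
\item $E^V$ is a free $E^0$-module of finite rank for every irreducible $H$-module $V$;
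\item $\CC[G]$ is a free $E^0$-module;
\item $E^0$ is a polynomial algebra and $(G,H)$ has no exceptional direct factor.
\end{enumerate}
\item Suppose that $(G,H)$ is excellent and $V$ is arbitrary, or that $E^0$ is a polynomial algebra and $\Ind_H^GV$ is multiplicity free. Then $E^V$ is free over $E^0$, with the spherical functions $\Psi_{ij}$ as a basis.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (2) follows from Theorem~\ref{thm:wells} and Propositions~\ref{prop:mf}, \ref{prop:E0} and~\ref{prop:basis}.

For (1), consider the finitely generated $E^0$-modules $(\CC[G]\otimes\Hom(W,V))^{H\times H}$, with $V,W$ irreducible. Each is a direct summand of $E^{V\oplus W}$ and of $\CC[G]$, and $\CC[G]$ is a direct sum of copies of them. Consider the condition
\begin{equation}\tag{$*$}
\text{$E^0$ is a polynomial algebra and $\CC[G]$ is flat over $E^0$.}
\end{equation}
Under $(*)$ all these modules are projective, hence free by the Quillen--Suslin theorem, as in \cite{Ri1}. So $(*)$ implies (a) and (b). Under (b) the ring $E^0$ is regular, by faithfully flat descent from $\CC[G]$. So (b) implies $(*)$ by Proposition~\ref{prop:E0}.

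Assume (c). Condition $(*)$ is stable under direct products of pairs. By Lemma~\ref{lem:product} and Proposition~\ref{prop:list}, it is enough to verify it for excellent pairs and for the non-exceptional pairs of Table~\ref{tab}. For the former it follows from part (2), applied to $V\oplus W$. For the latter it is proved in Appendix~\ref{s:good}.

Finally assume (a). Then $E^0$ is a polynomial algebra by Proposition~\ref{prop:E0}. Suppose that $(G,H)=(G_1,H_1)\times(G_2,H_2)$ with $(G_1,H_1)$ exceptional. Appendix~\ref{s:bad} gives an irreducible $H_1$-module $V$ for which $E^V_1$ is not free over $E_1^0$. By (a), $E_1^V\otimes E_2^0$ is free over $E_1^0\otimes E_2^0$. Specializing at a point of $\Spec E^0_2$ gives a contradiction.
\end{proof}

\begin{remark}\label{rem:rank}
By \eqref{eq:count}, the rank of $E^V$ in part (2) is the sum of the $(\dim V(\lambda))^2$ over $\Chi(B)/\ZZ\Gamma$. Let $H_*$ be the generic stabilizer of $H$ on $\mathfrak g/\mathfrak h$. For a suitable choice of $H_*$, the $V(\lambda)$ are its spaces of highest weight vectors \cite{Kn}. So the bottom has as many elements as $V|_{H_*}$ has irreducible constituents, and the rank of $E^V$ is $\dim\End_{H_*}(V)$. This agrees with the stable multiplicities of \cite{Ki}.
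\end{remark}

\section{An example}

Let $(G,H)=(\Spin(8),\mathsf G_2)$. This pair is neither symmetric nor of minimal rank, and it does not occur in the tables of \cite{PvP}. It is excellent, as $\Gamma$ is generated by $\omega_1,\omega_3,\omega_4$. Take $V=\CC^7$. Under $H_*=\SL(2)$ it splits into three trivial and two standard modules, so the bottom has five elements.

The module $V$ occurs once in each of $V_{\omega_1},V_{\omega_3},V_{\omega_4}$, twice in $V_{\omega_2}=\mathfrak g_2\oplus V\oplus V$, and not in $V_0$. Hence the bottom is $\{\omega_1,\omega_3,\omega_4,\omega_2,\omega_2\}$. For $\lambda=\sum a_i\omega_i$, Theorem~\ref{thm:wells} gives
\[
m(\lambda,V)=\begin{cases}\#\{i\in\{1,3,4\}:a_i>0\}&\text{if }a_2=0,\\2&\text{if }a_2=1,\\0&\text{if }a_2\ge2.\end{cases}
\]
The module $E^V$ is free of rank $13$. Its basis has one spherical function of each of the weights $\omega_1,\omega_3,\omega_4$, two of each of the weights $\omega_1+\omega_3$, $\omega_1+\omega_4$, $\omega_3+\omega_4$, and four of weight $\omega_2$.

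\section{Application to orthogonal polynomials}\label{s:ops}

We can now run the construction of \cite{HvP,PvP} without multiplicity freeness. Suppose that $E^0=\CC[\phi_1,\dots,\phi_r]$ is a polynomial algebra and that $E^V$ is free, with basis $\Psi_1,\dots,\Psi_d$. The function $\tr(\Psi_k(g)^\dagger\Psi_l(g))$ on $G_c$ is an $H_c$-biinvariant finite sum of matrix coefficients. So it is a polynomial $W_{kl}$ in $\phi=(\phi_1,\dots,\phi_r)$. Let $\mu$ be the image under $\phi$ of the Haar measure of $G_c$.

\begin{corollary}
The space $\CC[z_1,\dots,z_r]^d$ has a basis that is orthonormal for $\int Q^\dagger WQ'\,d\mu$ and consists of joint eigenfunctions of the center of $U(\mathfrak g)$. This center acts by matrix differential operators with polynomial coefficients. Under the hypotheses of Theorem~\ref{thm:main}(2), the basis can be arranged as the columns of $d\times d$ matrix polynomials $P_\sigma$, $\sigma\in\Gamma$, with
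\[
\int P_\sigma^\dagger\,W\,P_{\sigma'}\,d\mu=\delta_{\sigma,\sigma'}I_d,
\]
where the column of $P_\sigma$ labeled $(i,j)$ corresponds to an element of $E^V_{b_{ij}+\sigma}$.
\end{corollary}

\begin{proof}
Identify $Q\in\CC[z]^d$ with $\sum Q_k(\phi)\Psi_k\in E^V$. The given inner product becomes that of $L^2(G_c,\End V)$. The spaces $E^V_\lambda$ are mutually orthogonal, and the center of $U(\mathfrak g)$ acts on each by scalars. Choose an orthonormal basis in each of them. A central element acts on $E^V$ by an operator whose sufficiently long iterated commutators with elements of $E^0$ vanish. On a free module over $\CC[z]$, such an operator is a matrix of differential operators with polynomial coefficients. In the last case, $\dim E^V_\lambda$ is the number of triples $(i,j,\sigma)$ with $b_{ij}+\sigma=\lambda$, and we label the basis of $E^V_\lambda$ by these triples.
\end{proof}

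\appendix

\section{Preliminaries on the cases}\label{s:prelim}

In family I the subgroup $H$ is diagonal. In the other families it consists of the following tuples of block diagonal matrices:
\[
\begin{array}{ll}
\mathrm{II}:\ (\diag(h,u),h),&\mathrm{IV}:\ (\diag(h,u),\diag(h,u'),\diag(h,u'')),\\
\mathrm{III}:\ (\diag(h,u),\diag(h,u')),\quad&\mathrm{V}:\ (\diag(h,u),\diag(h,k),\diag(k,u')).
\end{array}
\]
Here $h\in\Sp(4)$ in family II, and $h,k\in\SL(2)$ otherwise. Symplectic forms are orthogonal sums along the blocks.

In all five families $E^0$ is a polynomial algebra in $r$ variables. A morphism from $G$ to $\CC^r$ is flat if all its fibers have codimension at least $r$. So, to prove $(*)$, it suffices to find an $H\times H$-invariant morphism from $G$ to an affine variety whose fibers have codimension at least $r$. We prepare two estimates. The first is a standard use of the Hilbert--Mumford criterion.

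\begin{lemma}\label{lem:null}
Let $L$ be reductive, and let $W$ be a self-dual $L$-module with at most $2\rk L$ non-zero weights, counted with multiplicity. Then all fibers of the quotient map of $\mathfrak l\oplus W$ by $L$ have dimension at most $\dim L$.
\end{lemma}

\begin{proof}
It suffices to bound the null cone. Let $N$ be the number of positive roots of $L$. The null cone is a finite union of sets $L^\circ\cdot W^+$, where $W^+\subseteq\mathfrak l\oplus W$ is the sum of the positive weight spaces of a dominant cocharacter. The space $W^+$ is stable under a Borel subgroup, and $\dim W^+\le N+\rk L$ by self-duality. So $\dim L^\circ\cdot W^+\le2N+\rk L=\dim L$.
\end{proof}

In particular, the fibers have dimension at most $3$ for the conjugation action of $\SL(2)$ on $\Mat_2^2$. They have dimension at most $10$ for that of $\Sp(4)$ on $\Mat_4=\mathfrak{sp}_4\oplus\Lambda^2\CC^4$.

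Let $a(g)$ denote the upper left $2\times2$ block of a matrix $g$.

\begin{lemma}\label{lem:block}
The non-empty fibers of $a:\Sp(2n)\to\Mat_2$ have codimension $3+\epsilon_n$. For $n\ge5$, the fibers of $\SL(n)\to\Mat_2^2$, $g\mapsto(a(g),a(g^{-1}))$, have codimension at least $8$.
\end{lemma}

\begin{proof}
The first assertion is clear for $n=1$. For $n\ge2$, the first two columns define a fibration of $\Sp(2n)$ over the variety $\{(a,c):\det a+\omega(c_1,c_2)=1\}$, of dimension $4n-1$. Here $\omega$ is the symplectic form of $\CC^{2n-2}$. Fixing $a$ leaves a hypersurface in $\CC^{4n-4}$.

For $\SL(n)$, the first two columns of $g$ and the first two rows of $g^{-1}$ define a fibration over $\{(a,c,a',c'):a'a+c'c=1\}$, of dimension $4n-4$. Here $c$ has size $p\times2$ and $c'$ has size $2\times p$, with $p=n-2\ge3$. The homogeneous map $(c,c')\mapsto c'c$ has its largest fiber over $0$. The strata of this fiber with $\rk c=2,1,0$ have dimensions $4p-4$, $3p-1$, $2p$. All are at most $4p-4=4n-12$.
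\end{proof}

\section{Non-exceptional cases}\label{s:good}

\subsection{Family I}
Map $(g,s)\in G$ to the image of $gs^{-1}$ in $\SO(n+1)$. Invariants of $\mathrm O(n)$, acting by conjugation, pull back to $E^0$. Since $r=\dim\SO(n+1)-\dim\mathrm O(n)$, it suffices to show that the fibers of the quotient of $\SO(n+1)$ by $\mathrm O(n)$ have dimension at most $\dim\mathrm O(n)$.

Let $g$ lie on the closed orbit of such a fiber, with stabilizer $L$. As $\mathfrak{so}_{n+1}=\mathfrak{so}_n\oplus\CC^n$, the slice representation is $\mathfrak l\oplus\CC^n$. By Luna's slice theorem \cite{Lu1}, the fiber is $\mathrm O(n)\times^L\mathcal N$, where $\mathcal N$ is the null cone of the slice. It remains to check that Lemma~\ref{lem:null} applies to $W=\CC^n$.

Let $W'\subseteq\CC^n$ be the sum of the non-zero weight spaces in $\CC^{n+1}$ of a maximal torus of $L$. It is non-degenerate, and it is a direct sum of two $g$-stable isotropic subspaces. So $g'=g|_{W'}$ lies in $\SO(W')\subseteq\mathrm O(n)$. The semisimple part of $g'$ lies in the closure of its $\SO(W')$-class. Replacing $g'$ by its semisimple part therefore does not leave the closed orbit of $g$. The new element commutes with a maximal torus of $\SO(W')$. Hence $\dim W'\le2\rk L$, as required.

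\subsection{Family II}
Put $p=n-2$, so that $r=5$ for $p=1$ and $r=6$ otherwise. Send $(g,s)$ to the first four columns of $g\diag(s,1)^{-1}$. This is a fibration of $G$ over
\[
X=\{(a,c)\in\Mat_4\times\Hom(\CC^4,\CC^{2p}):a^*\omega_4+c^*\omega_{2p}=\omega_4\},\qquad\dim X=8p+10,
\]
where $a^*\omega_4$ and $c^*\omega_{2p}$ are the pull-backs of the symplectic forms. The group $H\times H$ acts on $a$ through conjugation by $\Sp(4)$.

Let $d(\beta)$ be the dimension of $\{c:c^*\omega_{2p}=\beta\}$. If $\beta$ has rank $4$, this set is empty for $p=1$, and $d(\beta)=8p-6$ otherwise. If $\beta$ has rank $2$, we choose a symplectic pair and then two mutually orthogonal vectors in its orthogonal complement. So $d(\beta)=3$ for $p=1$, and $d(\beta)=(4p-1)+(4p-5)$ otherwise. If $\beta=0$, the maps of rank $j\le\min(4,p)$ with isotropic image depend on $2pj+\frac32j(3-j)$ parameters. For $j=1,2,3,4$ this is $2p+3$, $4p+3$, $6p$, $8p-6$. In all cases
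\[
d(\beta)\le8p-r\quad(\beta\ne0),\qquad d(0)\le8p-r+2.
\]

Let $F$ be a fiber of the quotient of $\Mat_4$ by $\Sp(4)$, so $\dim F\le10$. The form $\beta=\omega_4-a^*\omega_4$ vanishes only for $a\in\Sp(4)$. The set $F\cap\Sp(4)$ is a finite union of conjugacy classes, of dimension at most $8$. Hence the preimage of $F$ in $X$ has dimension at most $8p+10-r$, as required.

\subsection{Family III with $m=1$, and family IV with a parameter equal to $1$}
In family IV we may assume $l=1$. Define $G\to\Mat_2^2$ by
\[
(g,s)\mapsto(a(g)s^{-1},\,s\,a(g^{-1})),\qquad\text{respectively}\qquad(s,g,g')\mapsto(a(g)s^{-1},\,a(g')s^{-1}).
\]
This map is equivariant, with $H\times H$ acting on $\Mat_2^2$ through conjugation by $\SL(2)$. By Lemma~\ref{lem:block} its fibers have codimension at least $8$, respectively $6+\epsilon_m+\epsilon_n$. In both cases this number is $r+3$. Compose with the quotient map of $\Mat_2^2$, whose fibers have dimension at most $3$. The result is an invariant morphism with fibers of codimension at least $r$.

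\subsection{Family V with a parameter equal to $1$}
We may assume $m=1$. The map
\[
G\to\Sp(4)\times\Mat_2,\qquad(s,g,g')\mapsto(g\diag(s,1)^{-1},\,a(g'))
\]
has fibers of codimension at least $13+\epsilon_n=r+9$. Write a point of the target as $(x,y)$, with $x=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ in $2\times2$ blocks. In this subsection $y^*$ denotes the adjugate of $y$, so $\tr(y^*z)$ is the polar form of $\det$. The five functions
\[
\tr a,\qquad\det a,\qquad\det y,\qquad\tr(y^*d),\qquad\tr(y^*cb)
\]
pull back to $E^0$. It suffices to show that their common level sets have dimension at most $9$.

Fix $\tr a$ and $\kappa=\det a$. Then $a$ varies in a surface, and $x$ in a set of dimension at most $8$ by Lemma~\ref{lem:block}. The equations of $\Sp(4)$ give
\[
\det d=\kappa,\qquad\det b=\det c=1-\kappa,\qquad ca^*=-db^*.
\]
Let $\Pi$ be the span of $d$ and $cb$. The form $\det$ does not vanish on $\Pi$, as it takes the values $\kappa$ and $(1-\kappa)^2$. It does not vanish on $\Pi^\perp$ either: otherwise $\Pi^\perp$ would be an isotropic plane, and so equal to $\Pi$. Hence, for fixed $x$, the matrix $y$ varies in a set of dimension at most $3-\dim\Pi$. The points with $\dim\Pi=2$ thus contribute at most $8+1$. It remains to show that the $x$ with $\dim\Pi=1$ form a set of dimension at most $7$.

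If $\kappa\ne1$, then $b$ and $c$ are invertible and $ca^*b=(\kappa-1)d$. So $\dim\Pi=1$ forces $a$ to be scalar. Then $a$ is determined, and $x$ varies in dimension at most $6$.

If $\kappa=1$, then $c=-db^*a$, so $x$ is determined by $(a,b,d)$. Since $d$ is invertible and $cb$ is singular, $\dim\Pi=1$ means $cb=0$, that is, $b^*ab=0$. For $b=0$ there are at most $2+3$ parameters. Otherwise $b$ has rank one, and $a$ preserves the line $\operatorname{im}b=\ker b^*$. The characteristic polynomial of $a$ is fixed, so $(a,b,d)$ depends on at most $1+3+3=7$ parameters.

\section{Exceptional cases}\label{s:bad}

Let $(G,H)$ be exceptional. The projection of $H$ to the factor $\Sp(2m)$ has image $\SL(2)\times\Sp(2m-2)$. So $V=S^2\CC^2\boxtimes S^2\CC^{2m-2}$ is an irreducible $H$-module.

\begin{proposition}
For this $V$, the $E^0$-module $E^V$ is not free.
\end{proposition}

\begin{proof}
We first compute a slice. In each simple factor of $G$ let $w$ exchange the first two coordinate planes and fix the remaining coordinates. Let $g_0\in G$ be the involution with all components equal to $w$. Define $\psi:G\to N=\Mat_2^3$ by $(a(g),a(g^{-1}),a(g'))$ in family III, and by $(a(g),a(g'),a(g''))$ in families IV and V. It is equivariant for a linear action of $H\times H$ on $N$.

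We claim that $\psi^{-1}(0)=Hg_0H$. In $\Sp(2j)$, $j\ge2$, the condition $a(g)=0$ says that the first two columns are a symplectic pair in $\CC^{2j-2}$. So it defines the double coset $\Sp(2j-2)\,w\,\Sp(2j-2)$. Likewise $a(g)=a(g^{-1})=0$ defines $\SL(n-2)\,w\,\SL(n-2)$ in $\SL(n)$, because for $n\ge5$ the group $\SL(n-2)$ is transitive on the pairs $(c,c')$ with $c'c=1$. This proves the claim, where in family V one normalizes the middle component first.

The differentials of $a(g)$ and $a(g^{-1})$ at $w$, in the direction $wX$, are the blocks $X_{21}$ and $-X_{12}$. So $\psi$ is a submersion at $g_0$. Hence the orbit of $g_0$ is closed, with slice representation $N$.

For the action $(h_1,h_2)\cdot g=h_1gh_2^{-1}$, the stabilizer of $g_0$ consists of the pairs $(h,g_0hg_0)$ with $h\in L=H\cap g_0Hg_0$. We have $L=\SL(2)\times\SL(2)\times L'$. The first two factors act on the two coordinate planes and are exchanged by $g_0$, and $L'$ acts on the remaining coordinates. As an $L$-module, $N$ is the sum of three copies of $\CC^2\boxtimes\CC^2$, with $L'$ acting trivially. Write $S^j=S^j\CC^2$. Then $V$ contains $S^2\boxtimes S^2$ with trivial $L'$-action. So, as a module for the stabilizer, $\End(V)$ contains $(S^2\otimes S^2)\boxtimes(S^2\otimes S^2)$, and hence $S^4\boxtimes S^0$.

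By Luna's slice theorem \cite{Lu1}, the module $E^V$ near the image of $g_0$ is \'etale locally isomorphic to the $\CC[N]^L$-module $(\CC[N]\otimes\End V)^L$ near the origin. If $E^V$ were free, the graded direct summand
\[
C=\bigl(\CC[N]\otimes(S^4\boxtimes S^0)\bigr)^L
\]
would be free at the origin, and hence would have a homogeneous basis.

The rank of $C$ is at most $5$. Indeed, any six of its elements are linearly dependent over $\CC(N)$. A shortest relation with one coefficient equal to $1$ has invariant coefficients. These are quotients of invariant polynomials, as $\SL(2)\times\SL(2)$ has no non-trivial characters.

On the other hand, $C$ vanishes in degrees below $4$, since the weight $4$ of the first $\SL(2)$ does not occur in $\CC[N]$ in those degrees. Write the points of $N$ as triples $(x_1,x_2,x_3)$ of matrices, with the two factors $\SL(2)$ acting from the left and from the right. For a row vector $\xi$ put $Q_{ij}(\xi)=\det(\xi x_i,\xi x_j)$, $i<j$. These are three covariants of type $S^2\boxtimes S^0$. For fixed $\xi\neq0$ they are the $2\times2$ minors of a generic $3\times2$ matrix, so they are algebraically independent. The six monomials of degree two in them are therefore linearly independent elements of $C$ of degree $4$. A homogeneous basis of $C$ would have at least six elements, a contradiction.
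\end{proof}

\end{document}
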